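\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Braggoriton Dispersion Relations in Layered Photonic Crystals:\\
Complete Description and Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light in a one-dimensional photonic crystal containing lossless polarizable
molecules is considered. For a weak grating with uniform infiltration, the
intragap excitations, or braggoritons, obey a known two-parameter dispersion
relation. We determine \emph{all} dispersion relations that occur for
arbitrary contrast, concentration profiles, coupling strength and finite
number of resonances, thin sheets being allowed. They are given by a product
formula, and we prove that Bloch periodicity and passivity are the only
restrictions. We then fix the host crystal and vary only the concentration
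profile. At weak coupling the braggoritons can reproduce the band structure
of any Hill equation that matches the host in two numbers. At small but
nonzero coupling the widths of all the infinitely many subgaps can be
prescribed \emph{exactly} and independently.
\end{abstract}

\maketitle

\section{Introduction}

A periodic dielectric reflects light in a band of frequencies around the
Bragg frequency $\omega_{\rm B}$. A homogeneous polarizable medium has a
stop band of a different origin, adjacent to its resonance frequency
$\omega_{\rm T}$. Both are present in a photonic crystal infiltrated with
molecules. Sivachenko, Raikh, and Vardeny~\cite{SRV} showed that when
$\omega_{\rm T}$ falls inside the Bragg gap, two propagating branches appear
and divide the gap into two subgaps. They named these excitations
braggoritons and obtained the dispersion relation
\begin{equation}\label{SRV}
Q^2=\left(\Delta-\frac{\alpha^2}{\Delta-\delta}\right)^2-\frac14 .
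\end{equation}
Here $Q$ is the scaled deviation from the Bragg wave vector, while $\Delta$,
$\delta$ and $\alpha$ are $\omega-\omega_{\rm B}$,
$\omega_{\rm T}-\omega_{\rm B}$ and the light--matter coupling in units of
the gap width. Evidence for braggoritons was later reported in dye-infiltrated
opals~\cite{Eradat}.

Equation~(\ref{SRV}) assumes a weak sinusoidal grating, a uniform
concentration, a single resonance and the rotating-wave approximation.
Subsequent work has relaxed these assumptions and found much richer
spectra, including infinite cascades of bands near
$\omega_{\rm T}$~\cite{Huang,EDL,ELT,AD1,AD2}. That work starts from a
structure and computes its spectrum. It leaves open which dispersion
relations are possible, and how far they can be controlled by the placement
of the molecules. We answer both questions for layered crystals.

Our main finding (Theorem~1) is that the exact replacement of
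Eq.~(\ref{SRV}) is
\begin{equation}\label{product}
\cos Kd=\prod_i\frac{1-\omega^2/\mu_i}{1-\omega^2/\tau_i},
\qquad 0<\mu_i<\tau_i ,
\end{equation}
and that this description is \emph{complete}. Here $K$ is the Bloch wave
number, $d$ is the period, and each $\tau_i$ is a squared resonance
frequency or infinity. Every crystal has a dispersion relation of this form.
Conversely, every convergent product of this form that reaches $\pm1$ after
each of its zeros belongs to some crystal.

Our second finding concerns a host crystal that is given in advance, with
$\omega_{\rm T}$ in its $m$th gap. At weak coupling the host imposes only
two constraints on the braggoritons, through the integer $m$ and the decay
rate of light at $\omega_{\rm T}$ (Theorem~2). Moreover, any square-summable
sequence with nonzero $m$th term is exactly the sequence of subgap widths,
on a natural scale, for a suitable positive concentration profile
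(Theorem~3). The two subgaps of Ref.~\onlinecite{SRV} correspond to a
sequence with one nonzero term.

We assume throughout normal incidence on a nonmagnetic medium with a local,
lossless response. No further approximation is made in Theorems~1 and~3.

Section~\ref{model} introduces the model and reviews two limiting cases.
The product formula is derived in Sec.~\ref{direct}, and its converse in
Sec.~\ref{synth}. Sections~\ref{host} and~\ref{widths} treat the fixed
host. Earlier work is discussed in Sec.~\ref{disc}.

\section{The model and two limiting cases}\label{model}

\subsection{Infiltrated crystal}

We set the speed of light to one and write $\lambda=\omega^2$. The
permittivity has period $d$ and the Lorentz form
\begin{equation}
\varepsilon(z,\omega)=\varepsilon_b(z)+\sum_{j=1}^N\frac{f_j(z)}{\lambda_j-\lambda},
\end{equation}
where $f_j$ is proportional to the concentration of molecules with squared
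resonance frequency $\lambda_j>0$. The electric field obeys
\begin{equation}\label{wave}
E''+UE=0,\qquad
U=\lambda\varepsilon=\sum_{j=0}^N\frac{\lambda\,w_j(z)}{1-\lambda/\lambda_j},
\end{equation}
with $w_0=\varepsilon_b$, $\lambda_0=\infty$, and $w_j=f_j/\lambda_j$ for
$j\ge1$. By a \emph{crystal} we mean any set of nonnegative periodic
measures $w_0,\dots,w_N$, of finite mass per period and not all zero. This
includes ordinary layered media as well as thin sheets. At a sheet of
strength $w$ and resonance $\tau$, the derivative $E'$ jumps by
$-w\lambda E/(1-\lambda/\tau)$.

Let $M$ be the transfer matrix of $(E,E')$ over a period, so that
$\det M=1$. The dispersion relation is $\cos Kd=D(\lambda)$, where
$D=\frac12{\rm Tr}\,M$ is the discriminant. Iteration of Eq.~(\ref{wave})
gives
\begin{equation}\label{series}
D=1+\frac12\sum_{k\ge1}\frac{(-1)^k}{k!}
\int\Pi_k(z_1,\dots,z_k)\,U(dz_1)\cdots U(dz_k).
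\end{equation}
The integrals run over a circle of length $d$, and $\Pi_k$ is the product of
the lengths of the $k$ arcs into which the points cut this circle. The
function $\Pi_k$ is continuous, and $0\le\Pi_k\le(d/k)^k$. Hence $D$ is
analytic away from the resonances, $D>1$ for $\lambda<0$, and
\begin{equation}\label{mass}
D(0)=1,\qquad D'(0)=-\frac d2\sum_j\int w_j(dz).
\end{equation}
Also, if the $w_j$ converge weakly and the $\lambda_j$ converge, then $D$
converges locally uniformly away from the resonances.

\subsection{Weak grating with uniform infiltration}

Let $\varepsilon_b=\varepsilon_0+\delta\varepsilon\cos\sigma z$, with one
resonance $\lambda_{\rm T}=\omega_{\rm T}^2$ and constant $f$. Keeping only
the plane waves $K$ and $K-\sigma$, one finds near $K=\sigma/2$
\begin{equation}
\sigma^2\left(K-\frac\sigma2\right)^2\simeq
\left(\lambda\varepsilon_0+\frac{\lambda f}{\lambda_{\rm T}-\lambda}
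-\frac{\sigma^2}{4}\right)^2-\left(\frac{\lambda\,\delta\varepsilon}{2}\right)^2 .
\end{equation}
Expansion about $\omega_{\rm B}=\sigma/(2\sqrt{\varepsilon_0})$ yields
Eq.~(\ref{SRV}) with $\alpha^2=f/(16\varepsilon_0\Omega_{\rm B}^2)$, where
$2\Omega_{\rm B}$ is the width of the bare gap. Thus Eq.~(\ref{SRV}) is the
two-wave approximation to one particular crystal.

\subsection{No frequency dispersion: Hill's equation}

In Secs.~\ref{host} and~\ref{widths} we use three known results on the
equation
\begin{equation}\label{hill}
-\psi''+v(x)\psi=s\psi ,
\end{equation}
where $v$ is real, $L$-periodic and square integrable over a period. We
denote its discriminant by $D_v(s)$, its band edges by
$s_0<s_1^-\le s_1^+<s_2^-\le\cdots$, and its Dirichlet eigenvalues on
$[0,L]$ by $\nu_n\in[s_n^-,s_n^+]$.

(H1) \emph{Basic properties}~\cite{MW,MO}. The edges and the $\nu_n$ are
continuous in $v\in L^2$ and nondecreasing in $v$. A bounded perturbation
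moves them by at most its supremum norm. They equal $(\pi n/L)^2+O(1)$,
uniformly on bounded sets of $v$. Inside an open $n$th gap each Floquet
solution has $n$ zeros per period, and $dD_v/ds$ vanishes exactly once.

(H2) \emph{Band and gap lengths}~\cite{MO,KK}. In the variable
$k=\sqrt{s-s_0}$ every band has length at most $\pi/L$. The $n$th gap has
length at most $2h_n/L$, where $\cosh h_n$ is the maximum of $|D_v|$ in that
gap.

(H3) \emph{Korotyaev's theorem}~\cite{Kor}. For $n\ge1$ put
$\Psi_n=(a_n,b_n)$, where
\begin{equation}\label{coord}
a_n=\tfrac12(s_n^++s_n^-)-\nu_n,\qquad
b_n=\pm\sqrt{(s_n^+-\nu_n)(\nu_n-s_n^-)} .
\end{equation}
The sign is that of $\ln|\psi'(L)/\psi'(0)|$ for the $n$th Dirichlet
eigenfunction. Then $v\mapsto(\Psi_n)_{n\ge1}$ is a real analytic
isomorphism from the zero-mean potentials in $L^2(0,L)$ onto
$\ell^2\oplus\ell^2$. Note that $2|\Psi_n|=s_n^+-s_n^-$.

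\section{Exact dispersion relation}\label{direct}

\subsection{Passivity}

Consider any crystal and let $\im\lambda>0$. Then $\im U$ is a nonnegative
measure with the same support as $U$. Every solution of Eq.~(\ref{wave})
satisfies
\begin{equation}\label{flux}
(\bar EE')'=|E'|^2-U|E|^2 .
\end{equation}
If a Floquet multiplier had modulus one, $\bar EE'$ would be periodic, and
the imaginary part of Eq.~(\ref{flux}) would force $E$ to vanish on the
support of $U$. Then $E''=0$ and $E$ has a zero in every period, so
$E\equiv0$. There is therefore a Floquet solution that decays as
$z\to+\infty$, unique up to a factor. The same holds for $\lambda<0$, where
$D>1$.

Integrate Eq.~(\ref{flux}) from $z$ to infinity for this solution. We get
$\im(\bar EE')>0$ when $\im\lambda>0$, and $\bar EE'<0$ when $\lambda<0$.
In both cases $E$ has no zeros. Following the rotation number argument of
Ref.~\onlinecite{JM}, define
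\begin{equation}
\theta=Kd=-i\int_0^d\frac{E'}{E}\,dz .
\end{equation}
This function is analytic in $\lambda$, and $\cos\theta=D$. Decay gives
$\im\theta>0$, and the sign of $\im(\bar EE')$ gives $\re\theta>0$ for
$\im\lambda>0$. For $\lambda<0$, $\theta$ is purely imaginary. Since
$D(0)=1$, it follows that $\theta\to0$ as $\lambda\to0$. Every crystal thus
has the following property.

\medskip
\noindent{\bf (P)} \emph{$D=\cos\theta$, where $\theta$ is analytic for
$\im\lambda>0$, satisfies $\re\theta>0$ and $\im\theta>0$ there, and tends
to zero as $\lambda\to0$.}
\medskip

In physical terms, $K^2=\omega^2\varepsilon_{\rm eff}$ has a positive
imaginary part, as it does in a homogeneous passive medium.

\subsection{Product formula}

We now forget the crystal. Let $D$ be any function that is analytic in
$\mathbb C\setminus\{\lambda_1,\dots,\lambda_N\}$, is real on the real axis,
has $D(0)=1$, and satisfies (P). In this subsection we drop from the list
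any $\lambda_j$ at which $D$ is regular.

Because $|e^{2i\theta}|<1$, the function
\begin{equation}
G=-\ln D=i\theta-\ln\frac{1+e^{2i\theta}}{2}
\end{equation}
is analytic for $\im\lambda>0$ and tends to zero as $\lambda\to0$. For
$0\le r<1$ and $\phi\ge0$ one has $-\pi/2<\arg(1+re^{2i\phi})\le\phi$.
Therefore
\begin{equation}\label{imG}
0\le\im G\le|\theta|+\pi/2 .
\end{equation}
At a real point $t$ that is neither a zero nor a resonance, the boundary
value of $\im G$ is $\pi p(t)$. Here $p$ is a locally constant nonnegative
integer, and $p=0$ near $t=0$.

On a real interval where $|D|<1$, the function $\theta$ continues
analytically and is real. It has $\theta'>0$ there, since $\im\theta>0$
just above the axis. The zeros of $D$ are therefore simple, and $p$
increases by one at each of them. Since $p\ge0$, there are no negative
zeros, and zeros cannot accumulate at a resonance from above.

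By Eq.~(\ref{imG}), $G$ has a Herglotz representation. Its measure is
$p(t)\,dt$ plus possible atoms at the resonances, and there may be a term
linear in $\lambda$. The atoms and the linear coefficient are the limits of
$y\im G(\lambda_j+iy)$ as $y\to0$ and of $\im G(iy)/y$ as $y\to\infty$. Now
$\theta^2$ is also a Herglotz function, so
$|\theta(\lambda_j+iy)|^2=O(1/y)$ and $|\theta(iy)|^2=O(y)$ in these
limits. By Eq.~(\ref{imG}) the atoms and the linear term vanish, and
\begin{equation}\label{herg}
\ln D(\lambda)=-\int_0^\infty\left(\frac1{t-\lambda}-\frac1t\right)p(t)\,dt,
\qquad \int_0^\infty\frac{p(t)}{t^2}\,dt<\infty .
\end{equation}

Just below a resonance, either $p\to\infty$ or $p$ is eventually constant.
In the second case Eq.~(\ref{herg}) shows that $D$ is a nonvanishing
analytic function times $(\lambda-\lambda_j)^{J}$, where $J$ is the jump of
$p$. Since $\lambda_j$ is a singular point, $J<0$. So $p$ goes up only at
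zeros and down only at resonances.

Consequently each set $\{t:p(t)\ge k\}$, $k\ge1$, consists of intervals
$(\mu_i,\tau_i)$ that start at a zero and end at a resonance or at infinity.
Each zero starts exactly one interval, and $p$ is the sum of their indicator
functions. Inserting this sum in Eq.~(\ref{herg}) gives
Eq.~(\ref{product}), with $\sum_i(1/\mu_i-1/\tau_i)<\infty$. The product is
not empty, because $\im\theta>0$ excludes $D\equiv1$.

Finally, move to the right from a zero $\mu_i$. While $|D|<1$, the phase
$\theta$ increases without reaching the next multiple of $\pi$, so no other
zero is met. If $|D|<1$ persisted up to the next resonance, or up to
infinity, then $p$ would be constant and positive there. The product would
have a pole at that point, which is a contradiction. Thus (P) implies the
following.

\medskip
\noindent{\bf (F)} \emph{$D$ is a nonempty finite or infinite product
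\begin{equation}\label{F}
D(\lambda)=\prod_i\frac{1-\lambda/\mu_i}{1-\lambda/\tau_i},\qquad
\sum_i\left(\frac1{\mu_i}-\frac1{\tau_i}\right)<\infty ,
\end{equation}
with distinct $\mu_i$ and
$0<\mu_i<\tau_i\in\{\lambda_1,\dots,\lambda_N,\infty\}$. For each $i$ there
is a finite $\beta_i>\mu_i$ such that $|D(\beta_i)|=1$ and the interval
$[\mu_i,\beta_i]$ contains no $\tau_k$ and no other $\mu_k$.}
\medskip

Each factor corresponds to one band, with $\mu_i$ the point where
$\cos Kd=0$ and $\beta_i$ an upper band edge.

\section{Synthesis of a crystal with a given dispersion}\label{synth}

We now show that every function satisfying (F) is a discriminant.

\subsection{Finitely many bands}

The first step is the construction used by Fujisawa~\cite{Fuj} for
electrical ladder filters. We prove it in the form needed here. Let
\begin{equation}\label{W}
W(\lambda)=d\prod_{i=1}^R\frac{1-\lambda/\beta_i}{1-\lambda/\mu_i},\qquad
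0<\mu_1<\beta_1<\dots<\mu_R<\beta_R\le\infty ,
\end{equation}
and let $\beta_i\le\tau_i\le\infty$. We claim that there are $R$ sheets in
$(0,d]$, with positive strengths and resonances $\tau_1,\dots,\tau_R$ in
some order, such that $M_{12}/M_{22}=W$. This ratio is $E/E'$ just beyond
$z=d$ for the solution with $E(0)=0$.

For $R=0$ the empty interval gives $W=d$. Let $R\ge1$. By interlacing, $W$
increases between its poles, and $0\le W(\infty)<d$. For
$0\le l\le W(\infty)$, the function $W-l$ again has the form~(\ref{W}),
with $d-l$ in place of $d$ and the same poles. Its zeros $\beta_i(l)$ move
continuously to the right, and $\beta_R(l)=\infty$ at $l=W(\infty)$. There
is thus a first $l$ at which $\beta_k(l)=\tau_k$ for some $k$. At this $l$
all inequalities $\beta_i(l)\le\tau_i$ still hold. Expansion in partial
fractions gives
\begin{equation}\label{peel}
\frac1{W-l}=\frac1{d-l}-\sum_{i=1}^R\frac{c_i\lambda}{1-\lambda/\beta_i(l)},
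\qquad c_i>0 .
\end{equation}

Define $1/W_1$ by omitting the term $i=k$. This function is positive at zero
and decreases between its poles. Hence $W_1$ has the form~(\ref{W}), with
length $d-l$ and the $R-1$ zeros $\beta_i(l)\le\tau_i$, $i\ne k$. By
induction $W_1$ is realized on $(0,d-l]$. A sheet of strength $c_k$ and
resonance $\tau_k$ at $z=d-l$ restores the omitted term. Free propagation
over the distance $l$ then adds $l$ to $E/E'$. This proves the claim.

Now let $D$ satisfy (F) with $R$ factors, labeled in order of increasing
$\mu_i$. Then $\mu_i<\beta_i<\mu_{i+1}$ and $\beta_i<\tau_i$, so the claim
applies. Repeat the resulting stack periodically. Each entry of $M$ is a
polynomial of degree at most $R$ divided by $P=\prod_i(1-\lambda/\tau_i)$.
The fraction $W$ is irreducible of degree $R$, and $M_{22}(0)=1$. Therefore
\begin{equation}
M_{22}=D,\qquad M_{12}=WD .
\end{equation}
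At $\lambda=\beta_i$ we have $M_{12}=0$, so $M_{11}=1/D=D$. At $\lambda=0$
also $M_{11}=D$. The polynomial $P\,(M_{11}-D)$ thus has $R+1$ zeros and
degree at most $R$, and it vanishes identically. The discriminant of the
stack is $D$.

\subsection{Infinitely many bands}

Simple truncation of the product can destroy the condition $|D(\beta_i)|=1$,
because a discarded factor exceeds one above its resonance. We compensate by
a small rescaling and a small shift of frequency.

By the summability in Eq.~(\ref{F}), the $\mu_i$ with a given value of
$\tau_i$ can accumulate only at that value, and only from below. Fix
$\eta_0>0$ such that no zero lies in $[\tau_k,\tau_k+\eta_0)$ for any finite
$\tau_k$. For small $\eta>0$, discard the index $k$ if $\tau_k-\mu_k<\eta$,
or if $\tau_k=\infty$ and $\mu_k>1/\eta$. Write $D=D_\eta T_\eta$, where
$D_\eta$ is the finite product of the retained factors. The sum $S_\eta$ of
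$1/\mu_k-1/\tau_k$ over the discarded indices tends to zero with $\eta$, so
$D_\eta\to D$.

For small $\eta$, no retained zero lies between a discarded $\mu_k$ and its
$\tau_k$. Take a retained $i$ and a discarded $k$. If $\mu_i<\mu_k$, then
$\beta_i<\mu_k$, and the $k$th factor at $\beta_i$ lies in $(0,1)$.
Otherwise $\beta_i\ge\tau_k+\eta_0$, and this factor equals
\begin{equation}
1+\left(\frac1{\mu_k}-\frac1{\tau_k}\right)\frac{\beta_i\tau_k}{\beta_i-\tau_k}
\le1+B\left(\frac1{\mu_k}-\frac1{\tau_k}\right),
\qquad B=\max_{j\ge1}\frac{\lambda_j(\lambda_j+\eta_0)}{\eta_0}.
\end{equation}
(For $N=0$ put $B=0$.) Hence $0<T_\eta(\beta_i)\le A_\eta$, where
$A_\eta=e^{BS_\eta}\to1$. It follows that $|A_\eta D_\eta(\beta_i)|\ge1$. So
$|A_\eta D_\eta|$ takes the value one in $(\mu_i,\beta_i]$, for every
retained $i$.

Let $\mu_1$ be the smallest zero of $D$. On $[0,\mu_1]$ every factor is
nonnegative and decreasing, so $A_\eta D_\eta$ falls from $A_\eta\ge1$ to
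zero. It equals one at a point $\lambda_\eta$. Since $D_\eta$ is at most its
first factor there, $\lambda_\eta\to0$. The function
\begin{equation}
\widetilde D_\eta(\lambda)=A_\eta D_\eta(\lambda+\lambda_\eta)
\end{equation}
is a finite product satisfying (F), with resonances
$\lambda_j-\lambda_\eta$. It is therefore the discriminant of a stack of
sheets with period $d$.

By Eq.~(\ref{mass}), the total strength of the stack per period is
$-2\widetilde D_\eta'(0)/d$, which tends to $-2D'(0)/d>0$. The measures
$w_j$ of the stacks thus converge weakly along a subsequence, and the limit
is a crystal. By the continuity of Eq.~(\ref{series}), its discriminant is
$\lim\widetilde D_\eta=D$. Together with Sec.~\ref{direct} this proves our
main result.

\medskip
\noindent{\bf Theorem 1.} \emph{Fix $d>0$ and resonances
$0<\lambda_1<\dots<\lambda_N$. Let $D$ be analytic in
$\mathbb C\setminus\{\lambda_1,\dots,\lambda_N\}$ and real on the real axis,
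with $D(0)=1$. Then the following are equivalent:}

(i) \emph{$\cos Kd=D(\omega^2)$ is the dispersion relation of a crystal
with this period and these resonances;}

(ii) \emph{$D$ has the passivity property} (P)\emph{;}

(iii) \emph{$D$ has the product form} (F).

\noindent\emph{A product with $R$ factors is realized by $R$ sheets per
period.}
\medskip

Sheets are needed only for exact equality. If we smooth the $w_j$ and add
small positive constants, we obtain ordinary media whose discriminants
converge to $D$. Compressing such a medium by a factor $b$ and multiplying
its permittivity by $b^2$ leaves $D$ unchanged. The approximating media can
therefore also be given $\varepsilon_b\ge1$, at the cost of a shorter period.

\section{Braggoritonic excitations in a given host}\label{host}

In Theorem~1 the background permittivity was part of the design. We now fix
it. Let $\varepsilon_b(z)$ be piecewise continuous and bounded between
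positive constants. No symmetry or small contrast is assumed. There is one
resonance $\lambda_{\rm T}$, inside the $m$th gap of the host, $m\ge1$. The
host discriminant at $\lambda_{\rm T}$ is $(-1)^m\cosh\kappa$, where
$\kappa>0$ is the decay exponent per period.

We write the concentration as $f=gF(z)$, with $F>0$ and a coupling constant
$g>0$ that plays the role of $\alpha^2$. The natural frequency variable is
the molecular response itself,
\begin{equation}\label{s}
s=\frac{g\lambda}{\lambda_{\rm T}-\lambda},\qquad
\lambda_{\rm T}-\lambda=\frac{g\lambda_{\rm T}}{s+g}\equiv\xi(s).
\end{equation}
Frequencies below the resonance have $s>0$, those above it have $s<-g$, and
$|s|\to\infty$ at the resonance. Equation~(\ref{wave}) becomes
\begin{equation}\label{wave2}
E''+\left[\lambda_{\rm T}\varepsilon_b-\xi(s)\varepsilon_b+sF\right]E=0 .
\end{equation}

\subsection{Mapping onto Hill's equation}

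Call a potential $v$ in Eq.~(\ref{hill}), of any period $L$,
\emph{compatible} with the host if
\begin{equation}\label{compat}
s_m^-<0<s_m^+,\qquad |D_v(0)|=\cosh\kappa .
\end{equation}
We construct a profile $F$ for each compatible $v$. The construction is the
hyperbolic case of the classification of Hill equations under changes of
variable~\cite{LP}.

Let $u_1,u_2$ be real Floquet solutions of
$u''+\lambda_{\rm T}\varepsilon_bu=0$, with multipliers $(-1)^me^{-\kappa}$
and $(-1)^me^{\kappa}$ and with $u_1u_2'-u_1'u_2=1$. Choose solutions
$y_1,y_2$ of $y''=vy$ in the same way, and write
\begin{equation}
u_1+iu_2=\rho(z)e^{i\varphi(z)},\qquad
y_1+iy_2=\tilde\rho(x)e^{i\tilde\varphi(x)} .
\end{equation}
Then $\varphi'=\rho^{-2}$ and $\tilde\varphi'=\tilde\rho^{-2}$. Both $u_2$
and $y_2$ have $m$ zeros per period, so both phases map the line
increasingly onto itself. Moreover,
\begin{equation}
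\varphi(z+d)=\Phi(\varphi(z)),\qquad
\tilde\varphi(x+L)=\Phi(\tilde\varphi(x)),
\end{equation}
with the \emph{same} continuous function $\Phi$. It is determined by
$\tan\Phi(\varphi)=e^{2\kappa}\tan\varphi$ and $\Phi(0)=m\pi$. Define
\begin{equation}\label{profile}
x(z)=\tilde\varphi^{-1}(\varphi(z)),\qquad
F(z)=x'(z)^2=\frac{\tilde\rho^{\,4}(x(z))}{\rho^4(z)} .
\end{equation}
Then $x(z+d)=x(z)+L$. The profile $F$ is therefore periodic. It is positive
and has a square integrable second derivative; we write $F\in H^2$.

For $E=(x')^{-1/2}\psi(x(z))$, differentiation gives
$E''=(x')^{3/2}\psi_{xx}+[(x')^{-1/2}]''\psi$. Hence
\begin{equation}\label{liou}
E''+\lambda_{\rm T}\varepsilon_bE=(x')^{3/2}(\psi_{xx}-\tilde v\psi)
\end{equation}
for some function $\tilde v$. By Eq.~(\ref{profile}), $\psi=y_1,y_2$ gives
$E=u_1,u_2$, so $\tilde v=v$. Equation~(\ref{wave2}) is thus exactly
equivalent to
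\begin{equation}\label{exact}
-\psi_{xx}+\left[v+\xi(s)\,r\right]\psi=s\psi,\qquad r=\varepsilon_b/F,
\end{equation}
with $r$ regarded as a function of $x$. Since $x'$ is periodic, the two
equations have the same discriminant.

Conversely, for any positive periodic $F\in H^2$, the substitution
$x=\int\sqrt F\,dz$ gives Eq.~(\ref{liou}) with a square integrable periodic
potential. It preserves zeros and multipliers, so this potential is
compatible.

We shall also need continuity. Near a given compatible $v$, the solutions
$y_{1,2}$ can be normalized to depend continuously on $v\in L^2$, in the
$C^1$ norm on bounded intervals. The same is then true of $x(z)$.
Consequently $F$ and $1/F$ are locally uniformly bounded, and $r$ is bounded
and depends continuously on $v$ in $L^2$.

\subsection{Band edges}

Let $\Lambda(v)$ be one of $s_0$, $s_n^\pm$, or $\nu_n$ with $n\ne m$. We
assign the index $n=1$ to $s_0$. None of these numbers is zero, so (H1)
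gives $|\Lambda(v)|\ge2c_0n^2$ for some $c_0>0$. The corresponding point for
Eq.~(\ref{exact}) is a root of
\begin{equation}\label{root}
s-\Lambda\big(v+\xi(s)r\big)=0 .
\end{equation}
Since $r>0$ and $\xi$ decreases, the left side is strictly increasing on
each of the half-lines $s<-g$ and $s>-g$. On the interval
$|s-\Lambda(v)|\le|\Lambda(v)|/2$ we have $|\xi(s)|\le Cg/n^2$ for small
$g$. By (H1) the left side changes sign on this interval. The half-line
containing $\Lambda(v)$ therefore contains exactly one root $\hat\Lambda$,
and
\begin{equation}\label{shift}
|\hat\Lambda-\Lambda(v)|\le Cg/n^2 .
\end{equation}
The constants and the bound on $g$ do not depend on $n$.

For $|s|\ge c_0$, the left side of Eq.~(\ref{root}) has the sign of
$s-\hat\Lambda$. On the half-line containing $\hat\Lambda$ this follows from
monotonicity, and on the other one from $\xi=O(g)$. The numbers $\hat s_0$
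and $\hat s_n^\pm$ are thus the exact band edges in this range, and
$\hat s_n^-\le\hat\nu_n\le\hat s_n^+$.

By the same monotonicity, the $m$th gap is an interval on each side of the
resonance. It contains $s=\pm c_0$. For small $g$ it also contains any fixed
frequency of the host gap other than $\omega_{\rm T}$, since there the
molecules change $U$ only by $O(g)$. Its two pieces therefore extend to the
edges of the host gap, up to a shift that vanishes with $g$.

In order of increasing frequency, the host gap now contains:
\begin{itemize}
\item the lower piece of gap $m$;
\item the bands $m+1,m+2,\dots$, which accumulate at $\omega_{\rm T}$;
\item the polaritonic gap $s<\hat s_0$;
\item the bands $1,\dots,m$;
\item the upper piece of gap $m$.
\end{itemize}
The two pieces of gap $m$ are the two subgaps of Ref.~\onlinecite{SRV}. The
polaritonic gap is lost in the rotating-wave approximation. Since
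$\xi(s)=O(g)$ away from $s=0$, Eqs.~(\ref{exact}) and~(\ref{shift}) give the
following result.

\medskip
\noindent{\bf Theorem 2.} \emph{For every host and every compatible $v$, the
profile~(\ref{profile}) has the dispersion relation
\begin{equation}\label{univ}
\cos Kd=D_v(s)+O(g),\qquad g\to0,
\end{equation}
uniformly on compact sets of $s\ne0$. The edges of the $n$th gap differ from
those of $v$ by at most $Cg/n^2$, for all $n$. Every positive periodic
profile in $H^2$ gives Eq.~(\ref{univ}) with some compatible $v$.}
\medskip

In particular, two hosts with the same $m$ and $\kappa$ support the same
family of weak-coupling braggoriton dispersion relations, however different
their dielectric profiles.

\section{Intragap spectrum with prescribed subgaps}\label{widths}

The error in Eq.~(\ref{univ}) may open a gap that is closed for $v$, or
overwhelm a narrow one. We now remove this error from all gap widths at once
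by readjusting $F$. Let the target widths, in the variable $s$, satisfy
\begin{equation}\label{target}
\gamma_n\ge0,\qquad \sum_{n\ge1}\gamma_n^2<\infty,\qquad \gamma_m>0 .
\end{equation}

We first find a compatible potential with these widths. For any $L$, (H3)
gives a zero-mean potential $v^*$ with $\Psi_n^*=(\gamma_n/2,0)$. In the
variable $k$ of (H2), its $n$th gap has length at most $\sqrt{\gamma_n}$.
If $k_m^\pm$ are the edges of the $m$th gap, then
\begin{equation}
\gamma_m=(k_m^+-k_m^-)(k_m^++k_m^-)\le\frac{4h_m}{L}
\left(\frac{m\pi}{L}+\sum_{n\le m}\sqrt{\gamma_n}\right).
\end{equation}
Thus $h_m\to\infty$ as $L\to\infty$, and we fix $L$ so that $h_m>\kappa$.

By (H1), on the rising side of $|D_{v^*}|$ in the $m$th gap there is one
point where it equals $\cosh\kappa$. This root is simple, so it persists and
moves continuously when the potential is changed slightly. Subtracting it
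from the potential produces a compatible potential, and does not change
$\Psi$.

Next consider the set
\begin{equation}
X=\left\{\Psi:\ |\Psi_n-\Psi_n^*|\le\eta/n\ \text{ for all }n,\quad b_m=0\right\}.
\end{equation}
It is compact and convex in $\ell^2\oplus\ell^2$, and on it coordinatewise
convergence implies convergence in norm. Fix $\eta<\gamma_m/2$ small enough
that each $\Psi\in X$ determines, continuously, a compatible $v$ and a
profile $F$. By compactness, the constants of Sec.~\ref{host} are uniform on
$X$.

For $n\ne m$, define $\hat\Psi_n=(\hat a_n,\hat b_n)$ by Eq.~(\ref{coord}),
using $\hat s_n^\pm$, $\hat\nu_n$ and the Dirichlet eigenfunction of
Eq.~(\ref{exact}) at $s=\hat\nu_n$. For $n=m$ put
$\hat\Psi_m=(\frac12(\hat s_m^+-\hat s_m^-),0)$. In all cases
$2|\hat\Psi_n|$ is the exact width of the $n$th gap.

Each $\hat\Psi_n$ is continuous in $\Psi\in X$ and in small $g\ge0$, and
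equals $\Psi_n$ at $g=0$. Indeed, the roots of Eq.~(\ref{root}) are
continuous by strict monotonicity, so only the sign of $\hat b_n$ needs
attention. At $\hat\nu_n$ the transfer matrix is triangular, and
$|D|=\cosh\ln|\psi'(L)/\psi'(0)|$. The logarithm can vanish only if $|D|=1$,
that is, if $\hat\nu_n$ is one of the edges $\hat s_n^\pm$. The square root
in Eq.~(\ref{coord}) then vanishes too.

The gap widths are bounded on $X$, so Eq.~(\ref{shift}) gives
\begin{equation}
|\hat a_n-a_n|\le Cg/n^2,\qquad |\hat b_n^2-b_n^2|\le Cg/n^2 .
\end{equation}
If $\hat b_nb_n\ge0$, then $|\hat b_n-b_n|\le\sqrt{Cg}/n$. Otherwise
$\hat b_n$ vanishes at some coupling between $0$ and $g$. The second
inequality, applied at that coupling, gives $b_n^2\le Cg/n^2$, and hence
$\hat b_n^2\le2Cg/n^2$. In either case
\begin{equation}
|\hat\Psi_n-\Psi_n|\le C'\sqrt g/n\qquad\text{for all }n\text{ and all }\Psi\in X .
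\end{equation}
When $C'\sqrt g\le\eta$, the map $\Psi\mapsto\Psi^*+\Psi-\hat\Psi$ is a
continuous map of $X$ into itself. By Schauder's theorem it has a fixed
point, and at that point $\hat\Psi=\Psi^*$. We have proved the following.

\medskip
\noindent{\bf Theorem 3.} \emph{Fix any host with $\lambda_{\rm T}$ inside
its $m$th gap, and any sequence satisfying Eq.~(\ref{target}). There is
$g_0>0$ such that for every $0<g<g_0$ some periodic concentration $f=gF_g$
gives
\begin{equation}
\hat s_n^+-\hat s_n^-=\gamma_n\qquad\text{for all }n\ge1 .
\end{equation}
The profiles $F_g$ belong to $H^2$ and lie between positive constants
independent of $g$.}
\medskip

Conditions~(\ref{target}) cannot be weakened in this class of profiles. By
(H3) and Eq.~(\ref{shift}), they hold for every positive $F\in H^2$ at small
$g$. In terms of frequency, the edges $\omega_n^\pm$ of the subgap $n\ne m$
satisfy
\begin{equation}
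(\omega_n^+)^2-(\omega_n^-)^2=
\frac{g\,\omega_{\rm T}^2\,\gamma_n}{(\hat s_n^++g)(\hat s_n^-+g)} .
\end{equation}

Theorem~3 allows any chosen subset of these subgaps to be open and all the
others to be exactly closed. Take $m=1$ and $\gamma_n=0$ for $n\ge2$. Then
there is one unbroken braggoriton band on each side of the polaritonic gap,
as in the picture based on Eq.~(\ref{SRV}). This picture can therefore be
made exact in any host.

It is not exact for the uniformly infiltrated cosine grating for which it
was derived. There Eq.~(\ref{wave}) is Mathieu's equation at each frequency,
and by Ince's theorem~\cite{MW} none of its gaps closes. The lower
braggoriton band of that model is cut by infinitely many narrow gaps, which
the two-wave approximation does not resolve.

\section{Discussion}\label{disc}

We close by relating these results to earlier work.

Flat bands below $\omega_{\rm T}$ were found numerically in polaritonic
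crystals by Huang \emph{et al.}~\cite{Huang}. Erementchouk, Deych, and
Lisyansky~\cite{EDL} derived the dispersion equation for quantum wells
embedded in an arbitrary mirror-symmetric dielectric profile. Engstr\"om,
Langer, and Tretter~\cite{ELT} developed variational principles for Lorentz
crystals and established the accumulation of eigenvalues at the poles.
Alexopoulos and Davies showed that a two-layer crystal has infinitely many
gaps near a real pole~\cite{AD1}. They recently obtained the asymptotics of
the resonant branches, with damping, for small inclusions in two and three
dimensions~\cite{AD2}. The existence of the cascade is therefore known. What
Theorems~1--3 add is the determination of which cascades occur, together
with structures that produce them. To our knowledge, no such converse was
available for crystals with material resonances.

Without resonances, $N=0$, Theorem~1 belongs to the classical theory of
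Krein~\cite{Krein} and of Marchenko and Ostrovskii~\cite{MO}, in which the
discriminant is an entire function. With resonances, the discriminant can
have an essential singularity at each $\lambda_j$, and the condition
$\mu_i<\tau_i$ appears. The removal of one sheet at a time in
Sec.~\ref{synth} is Fujisawa's~\cite{Fuj}. Free segments correspond to his
series inductors, and sheets to his resonant shunt branches. The new steps
are the identification of his realizability inequalities with the passivity
of the Bloch wave number, the synthesis of the discriminant, and the passage
to infinitely many bands.

For the nondispersive Hill equation, Garnett and Trubowitz~\cite{GT} showed
that the gap widths can be prescribed. Korotyaev's theorem (H3) extends
their result and is an essential input to Theorem~3. In those works the
whole potential is at one's disposal. Here the host cannot be altered, only
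a positive concentration is varied, and the equation depends nonlinearly on
the spectral parameter. The change of variable of Ref.~\onlinecite{LP} deals
with the first two restrictions, and the decay in Eq.~(\ref{shift}) deals
with the third.

Theorems~2 and~3 require weak coupling, with a threshold that depends on the
host and the target. We have not determined what a fixed host can support at
strong coupling. All our results concern lossless media, and in a real
sample only subgaps wider than the molecular linewidth can be expected to be
resolved.

\end{document}
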